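# Exact Complexity of Signotope Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given signs for some of the $r$-element subsets of $\{1,\dots,n\}$, the problem Signotope Completion asks whether the remaining signs can be chosen to form a signotope of rank $r$. For $r=3$, it asks for a pseudoline arrangement in which certain triangles have prescribed orientations. While the analogous problem for chirotopes has long been known to be NP-complete, the question for signotopes has been open since 2005.

We settle it in every rank. We show that Signotope Completion is NP-complete for each fixed $r\ge 3$. We solve it in time $2^{O(n\log n)}$ for $r=3$ and $2^{O(n^{r-2})}$ for $r\ge4$, and we prove that these exponents are optimal under the Exponential Time Hypothesis. The lower bounds carry over to uniform chirotopes.

## 1 Introduction

Let $E$ be a linearly ordered set of $n$ elements. For $X=\{e_1<\dots<e_k\}\subseteq E$, write $X_i=X\setminus\{e_i\}$ and call the sequence $X_1,\dots,X_k$ the *packet* of $X$. A *signotope of rank $r$* assigns $+$ or $-$ to every $r$-subset of $E$ such that the sign changes at most once along the packet of every $(r+1)$-subset. The problem *$r$-Signotope Completion* ($r$-SC) asks whether a given partial sign map $\rho$ extends to a signotope of rank $r$. We always regard $r$ as a constant, so the problem is in NP. Signotopes of rank 2 are permutations, and 2-SC is an acyclicity test. The complexity of the problem for pseudolines, that is, in rank 3, was raised by Felsner, Gärtner, and Tschirschnitz [8]; see also Baier [1].

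Signotopes of rank 3 correspond to simple pseudoline arrangements with a marked unbounded cell [10], and those of rank $r$ form the higher Bruhat order $B(n,r-1)$ [14, 18]. The triple orientations of a planar point set in general position, sorted from left to right, form a signotope. For this reason, signotopes serve as the combinatorial model in computer searches for point sets [11]. Completion is the basic question in such a search: can the orientations chosen so far still be extended?

Several neighboring problems are known to be hard. Knuth [13] proved that completing CC-systems is NP-complete, and Tschirschnitz [17] and Baier [1] obtained the same for chirotopes. These results do not imply hardness for signotopes, which are chirotopes in which all signs involving one special element are fixed in advance. The closest work is by Bergold, Scheucher, and Schröder [4], who prove NP-completeness for thousands of classes of pattern-avoiding sign maps, including generalized signotopes. In rank 3, their method for combining gadgets requires that no forbidden pattern contain two consecutive plus signs, which excludes signotopes. Very recently, Marc [15] showed that flip distances between signotopes are NP-hard to compute, and Dorfer et al. [7] studied partially prescribed arrangements of straight lines. Neither result concerns the existence of a combinatorial completion.

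We determine the complexity of $r$-SC as summarized in Table 1. Section 3 gives a sweeping algorithm. Section 4 develops our main tool, which places many independent clause gadgets on a small common ground set. In Section 5.1, we use it to encode $N$ Boolean variables with $O(N^{1/(r-2)})$ elements. In Section 5.2, we apply it on two levels to encode them with $O(N/\log N)$ elements in rank 3.

| Rank | Complexity | Algorithm (Theorem 3) | Impossible under ETH |
|---|---|---|---|
| $r=3$ | NP-complete (Theorem 7) | $2^{O(n\log n)}$ | $2^{o(n\log n)}$ (Theorem 9) |
| $r\ge4$ | NP-complete (Theorem 7) | $2^{O(n^{r-2})}$ | $2^{o(n^{r-2})}$ (Theorem 7) |

*Table 1: Complexity of $r$-SC on $n$ elements.*

## 2 Preliminaries

Throughout, $r\ge3$ and $d=r-1$. We write $[k]=\{1,\dots,k\}$, and $X+e$ and $X-e$ for adding and removing an element.

**Schedules.** A *schedule* is a real function $t$ on the $d$-subsets of $E$ that is strictly monotone along the packet of every $r$-set $X$. Let $\sigma_t(X)=+$ if it increases and $\sigma_t(X)=-$ otherwise. In rank 3, one can think of $t(\{a,b\})$ as the time at which a sweep meets the crossing of the pseudolines $a$ and $b$.

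Let $Y$ be an $(r+1)$-set, and let $Y_{ij}$ be $Y$ without its $i$-th and $j$-th elements. For $i<j<k$, the signs $\sigma_t(Y_i),\sigma_t(Y_j),\sigma_t(Y_k)$ are those of

$$t(Y_{ik})-t(Y_{ij}),\qquad t(Y_{jk})-t(Y_{ij}),\qquad t(Y_{jk})-t(Y_{ik}).\tag{1}$$

The middle number is the sum of the other two, so $\sigma_t$ is a signotope. The converse is classical.

**Lemma 1** ([14, 18], [10, Lemma 10]). *Every signotope of rank $r$ equals $\sigma_t$ for some schedule $t$.*

We call $t$ a schedule *of $\rho$* if $\sigma_t$ extends $\rho$. If two $d$-sets $S,S'$ satisfy $|S\cup S'|=r$, we can *prescribe $t(S)<t(S')$* by prescribing the appropriate sign for $S\cup S'$.

**Divided Differences.** Suppose that the elements $e$ of a set $S$ have distinct abscissae $x(e)\in\mathbb R$. For $g\colon S\to\mathbb R$, let

$$[S]g=\sum_{e\in S}\frac{g(e)}{\prod_{e'\in S-e}(x(e)-x(e'))}.$$

This is the coefficient of $x^{|S|-1}$ in the polynomial that interpolates $g$. Let $\mathcal P$ be the $(d-1)$-dimensional space of polynomials of degree at most $d-2$. For a $d$-set $S$, we have $[S]g=0$ if and only if $g$ agrees on $S$ with a member of $\mathcal P$. If $X$ has abscissae $x_1<\dots<x_r$, the definition gives

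$$[X_i]g=[X](xg)-x_i\,[X]g.\tag{2}$$

**Lemma 2.** *Let $X$ be as above, and let $[X_i]g\ge0$ for all $i$, with equality for at most one $i$. Then $\Delta_X(y)=[X_r]y\cdot[X_1]g-[X_1]y\cdot[X_r]g$ is a nonzero linear form in $y\colon X\to\mathbb R$. If $\Delta_X(y)>0$, the ratios $[X_i]y/[X_i]g$ strictly increase with $i$, and if $\Delta_X(y)<0$, they strictly decrease. Here a ratio with denominator $0$ has a nonzero numerator and is read as $\pm\infty$ accordingly. If $\Delta_X(y)=0$, all ratios with a nonzero denominator are equal.*

*Proof.* If $[X_1]g>0$, the value of $y$ at the first element has a nonzero coefficient in $\Delta_X$. Otherwise $[X_r]g>0$, and the same holds for the last element.

By (2), the numerator and the denominator are affine functions of $x_i$, and the denominator is positive on $(x_1,x_r)$. On this interval, the derivative of their quotient has the sign of $\Delta_X(y)$. If $\Delta_X(y)\neq0$, the two affine functions have no common zero, and the statement about infinite ratios follows by taking limits. ∎

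**Satisfiability.** A formula is *sparse* if it is in conjunctive normal form, each clause has one to three literals on distinct variables, and each variable occurs at most three times. Satisfiability of sparse formulas is NP-complete [16]. The reduction in [16] has linear size. By the Sparsification Lemma [12], the Exponential Time Hypothesis (ETH) therefore excludes running time $2^{o(N)}$ for sparse formulas with $N$ variables.

## 3 Sweeping Algorithm

A schedule can be viewed as a maximal chain of signotopes of rank $d$ [14, 10]. We observe that prescribed signs can be checked one step at a time along this chain.

**Theorem 3.** *$r$-SC can be solved in time $2^{O(n\log n)}$ for $r=3$ and in time $2^{O(n^{r-2})}$ for $r\ge4$.*

*Proof.* Consider the digraph whose vertices are the signotopes of rank $d$ on $E$. It has an arc from $\pi$ to $\pi'$ if $\pi'$ arises by changing a single sign $\pi(S)$ from $+$ to $-$ and the following holds for every prescribed set $X\supset S$. If $\pi$ is $+$ on the whole packet of $X$, then $S=X_1$ in case $\rho(X)=+$, and $S=X_r$ in case $\rho(X)=-$.

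A schedule of $\rho$ can be perturbed to be injective. Changing the signs in its order gives a path from the all-plus to the all-minus signotope. Conversely, along such a path, the negative entries of each packet always form a prefix or a suffix. They therefore appear in forward or in backward order, and the first of them determines the direction. Hence the path defines a schedule of $\rho$.

The digraph has $n!$ vertices for $d=2$ and $2^{O(n^{d-1})}$ vertices for $d\ge3$ [2]. A breadth-first search needs polynomial time per vertex. ∎

## 4 Wired Formulas

The main difficulty in a reduction is to extend solutions of the individual gadgets to a signotope on all elements. We start from a highly degenerate hyperplane arrangement and perturb it separately at each vertex. Independent local perturbations are a standard way to construct many arrangements [9]. Here, we also let different vertices communicate along degenerate lines.

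### 4.1 Scaffolds

Fix *knots* $\xi_1<\dots<\xi_K$. They cut the real line into open intervals, the *zones* $0,\dots,K$. Define the function $c$ to agree on zone $k$ with

$$c_k(x)=\sum_{j\le k}(x-\xi_j)^{d-2}\in\mathcal P .$$

Thus $c$ is a sum of truncated powers $(x-\xi_j)_+^{d-2}$. For a set $S$ of $d$ distinct reals other than $\xi$, the B-spline value $[S](x-\xi)_+^{d-2}$ is positive if $\min S<\xi<\max S$ and zero otherwise [5]. Consequently, $[S]c=0$ if $S$ lies in one zone, and $[S]c>0$ otherwise.

A *scaffold* consists of knots and a finite set $E$ of points $(x,h)$, ordered lexicographically, whose abscissae are not knots. We call $h$ the *height*. The elements with a common abscissa form a *column*. There are three kinds of $d$-subsets $S$ of $E$.

- $S$ is *regular* if its abscissae are distinct and do not all lie in one zone.
- $S$ is a *wire* if its abscissae are distinct, they lie in one zone, and $[S]h=0$.
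- Otherwise, $S$ is *remote*.

For a zone $k$ and $f\in\mathcal P$, the elements of zone $k$ on the graph of $f$ form a *bundle*, provided that there are at least $d$ of them. The wires are exactly the $d$-subsets of bundles, and each wire lies in only one bundle.

A *site* is a pair $u=(\tau,f)\in\mathbb R\times\mathcal P$, and $\tau$ is its *time*. Let

$$E_u=\{(x,h)\in E: h=\tau c(x)+f(x)\}.$$

Every regular set $S$ lies in exactly one $E_u$, whose time is $\tau(S)=[S]h/[S]c$. Every $d$-subset of $E_u$ is regular or a wire. The bundles contained in $E_u$ are said to *pass through* $u$. They lie in different zones and are thus disjoint. An $r$-subset of $E_u$ is *mixed* if it does not lie in one zone. Its packet then contains at most one wire.

For $r=3$, the value $c(x)$ is the number of the zone of $x$. If we draw each element at $(c(x),h)$, then sites are non-vertical lines, times are slopes, and bundles are sets of coinciding points.

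### 4.2 Patching Local Models

A *state* assigns to each bundle $B$ a function $y_B\colon B\to\mathbb R$ whose divided differences on all $d$-subsets and all $r$-subsets of $B$ are nonzero. The *value* of a wire $W\subseteq B$ is the sign of $[W]y_B$.

Given a state, a *local model* at a site $u$ is a function $t_u$ on the $d$-subsets of $E_u$ with three properties. It is real on regular sets, it is $+\infty$ or $-\infty$ on each wire according to its value, and it is strictly monotone along the packet of every mixed set.

A function $y\colon E_u\to\mathbb R$ *fits* the state if the sign of $[W]y$ is the value of $W$ for every wire $W\subseteq E_u$. Such functions exist because the bundles through $u$ are disjoint. We apply Lemma 2 with $g=c$. After a small perturbation of $y$, we have $\Delta_X(y)\ne0$ for all mixed sets $X$, and then

$$t_u(S)=[S]y/[S]c\tag{3}$$

is a local model. In particular, every site has one. The next lemma shows that local models at different sites never conflict.

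**Lemma 4.** *Fix a state and a local model $t_u$ for every site $u$ such that $E_u$ contains a regular set. Then $E$ has a schedule $t$ with the following properties.*

*(a) Along the packet of every mixed subset of $E_u$, the functions $t$ and $t_u$ are monotone in the same direction.*

*(b) If $S,S'$ are regular and $\tau(S)<\tau(S')$, then $t(S)<t(S')$.*

*(c) If $W$ is a wire and $S$ is regular, then the sign of $t(W)-t(S)$ is the value of $W$.*

*Proof.* Let $\eta\in(0,1)$ be less than half the distance between any two different times of regular sets. Choose $T>1$ with $T>1+|\tau(S)|$ for all regular $S$. Scale the functions $y_B$ by positive factors and choose $T'>T$ such that $T<|[W]y_B|<T'$ for all wires $W$.

We first construct a schedule $t_0$ with

- $|t_0(S)-\tau(S)|<\eta$ for regular $S$,
- $|t_0(S)|<T'$ for wires $S$, and
- $|t_0(S)|>T'$ for remote $S$.

Choose a strictly increasing function $\theta\colon E\to\mathbb R$. For small $\varepsilon>0$, move each element $e$ to the abscissa $x(e)+\varepsilon\theta(e)$. The new abscissae increase strictly along $E$ and stay in their zones. With respect to them, let

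$$t_0(S)=\frac{[S]h^\varepsilon}{[S]c+\sqrt\varepsilon},$$

where $h^\varepsilon$ is a generic function within distance $\varepsilon$ of $h$. The denominator is positive and equals $[S](c+\sqrt\varepsilon\,x^{d-1})$. Hence $t_0$ is a schedule by Lemma 2.

Now let $\varepsilon\to0$. For regular $S$, we have $t_0(S)\to\tau(S)$. If $S$ lies in one zone and had distinct abscissae, the denominator is $\sqrt\varepsilon$, and the numerator differs from the original value $[S]h$ by $O(\varepsilon)$. Thus $t_0(S)\to0$ for wires and $|t_0(S)|\to\infty$ for the other sets of this kind.

It remains to consider sets $S$ with two elements in one column. The denominator stays bounded, since $c$ agrees with a smooth function near all columns. Let $\mu\ge2$ be the largest number of elements of $S$ in one column. The numerator is $\varepsilon^{1-\mu}(R_S(\theta)+O(\varepsilon))$ with

$$R_S(\theta)=\sum_C a_C\sum_{e\in C}\frac{h(e)}{\prod_{e'\in C-e}(\theta(e)-\theta(e'))}.$$

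Here $C$ ranges over the intersections of size $\mu$ of $S$ with a column, and the $a_C$ are nonzero constants. Distinct $e,e'\in C$ have different heights, so $R_S$ has a pole along $\theta(e)=\theta(e')$ and is not identically zero. We choose $\theta$ such that all $R_S(\theta)$ are nonzero. Then $|t_0(S)|\to\infty$, and any sufficiently small $\varepsilon$ gives the desired $t_0$.

We now define

$$t(S)=\begin{cases}\tau(S)+\delta\, t_u(S)&\text{if $S\subseteq E_u$ is regular,}\\ [S]y_B&\text{if $S$ is a wire in the bundle $B$,}\\ t_0(S)&\text{if $S$ is remote,}\end{cases}$$

where $\delta>0$ is so small that always $|\delta\,t_u(S)|<\eta$. Properties (b) and (c) are immediate. Let $X$ be an $r$-set. If $X$ lies in a bundle, $t$ is strictly monotone along its packet by (2). If $X$ is a mixed subset of some $E_u$, then $t$ and $t_u$ order its packet in the same way, which proves (a).

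In the remaining case, we claim that $t$ and $t_0$ order any two entries $S,S'$ of the packet in the same way. This is clear if one of them is remote, because all other values lie in $(-T',T')$ under both functions. Otherwise, $S\cap S'$ consists of $d-1$ elements with distinct abscissae, and two members of $\mathcal P$ that agree on these abscissae are equal. Recall that $X=S\cup S'$.

- If $S$ and $S'$ were wires, they would have the same zone and polynomial, so $X$ would lie in a bundle.
- If $S$ were a wire in zone $k$ and $S'$ were regular with site $u=(\tau,f)$, the polynomial of $S$ would be $f+\tau c_k$. Then $X$ would be a mixed subset of $E_u$.
- If both were regular with the same time, they would have the same site, and $X$ would again be mixed.

Hence $S$ and $S'$ are regular with different times, and both functions order them by time. Thus $t$ is a schedule. ∎

### 4.3 Clause Gadgets

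We use wires as Boolean variables, with $+$ meaning true. A *literal* is a pair $(W,\alpha)$ of a wire and a sign, and it is true if $W$ has value $\alpha$. We also write $W$ and $\neg W$ for the two literals. A *helper* is an element whose zone contains only one column.

**Definition 5.** A *wired formula* is a set of clauses. Each clause consists of a site $u$, one to three literals whose wires lie in distinct bundles through $u$, and $r+4$ helpers in $E_u$ that are larger than all elements of these wires. We require the following.

- **(W1)** Two clauses with the same site share neither a bundle nor a helper.
- **(W2)** If a wire occurs negatively at time $\tau$ and positively at time $\tau'$, then $\tau<\tau'$.

A wire is *auxiliary* if it is a bundle by itself and occurs exactly twice, with opposite signs and at different times. Exchanging these two signs merely renames the variable. We do so tacitly when needed, so (W2) always holds for auxiliary wires.

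Our gadget passes signs along sliding windows of elements, as do the propagators of Bergold et al. [4].

**Lemma 6.** *Given a wired formula $\Phi$, we can compute in polynomial time a partial sign map $\rho$ in which every prescribed set contains a helper. We can also compute, for every occurrence of a literal $(W,\alpha)$, a* probe *$W-\min W+z$, where $z$ is a helper of its clause, such that the following hold.*

*(i) If a state satisfies $\Phi$, then $\rho$ has a schedule with property (c) of Lemma 4 for this state.*

*(ii) Given a schedule $t$ of $\rho$, call an occurrence of $(W,\alpha)$ with probe $S$* confirmed *if $t(W)-t(S)$ has sign $\alpha$. Then every clause has a confirmed occurrence, and no wire has confirmed occurrences of both signs.*

*Proof.* Consider a clause at site $u$ with literals $(W_j,\alpha_j)$. Let $z_1,z_2,z_3$ be its three smallest helpers and let $Y$ consist of the other $r+1$. The *roots* $R_1,R_2,R_3$ are the first, second, and last entry of the packet of $Y$. Their *active signs* are $a_1=-$, $a_2=+$, and $a_3=-$. If the clause has no $j$-th literal, prescribe $\rho(R_j)=-a_j$.

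For the $j$-th literal, choose $\ell\in\{d,d+1\}$ with $(-1)^\ell a_j=\alpha_j$. List the elements of $W_j\cup R_j$ in increasing order, and include $z_j$ if $\ell=d+1$. Let $Q^0,\dots,Q^\ell$ be the windows of $r$ consecutive elements of this list, from right to left. Then $Q^0=R_j$, and $Q^\ell=W_j+z$ for a helper $z$, which defines the probe. The active sign of $Q^i$ is $(-1)^ia_j$.

For $i\in[\ell]$, the packet of $Q^{i-1}\cup Q^i$ starts with $Q^{i-1}$ and ends with $Q^i$. Let $P^i$ be its second entry, and prescribe $\rho(P^i)=(-1)^ia_j$.

Finally, consider a wire with a negative occurrence with probe $S$ and a positive occurrence with probe $S'$. Both probes are regular, and $\tau(S)<\tau(S')$ by (W2). In particular, they are different, so $|S\cup S'|=r$. For each such pair, prescribe $t(S)<t(S')$.

No set receives two different signs. A set prescribed by a clause is mixed and so determines its site. By (W1), it determines the clause as well. Within a clause, the sets $P^i$ have distinct minima outside $Y$. The sets $S\cup S'$ lie in no $E_u$, and their signs agree with every schedule provided by Lemma 4.

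We prove (ii) first. The roots cannot have the signs $+,-,+$, so some root $R_j$ is active, and the clause has a $j$-th literal. If $Q^{i-1}$ is active, its sign differs from that of $P^i$. Then $Q^i$ has the sign of $P^i$ and is active too. Hence $\sigma_t(W_j+z)=\alpha_j$. The packet of $W_j+z$ starts with the probe and ends with $W_j$, so the occurrence is confirmed. Confirmed occurrences of both signs would give $t(W)<t(S)<t(S')<t(W)$, which is impossible.

For (i), we construct a fitting function $y$ at every site that carries a clause. We say that a mixed set $X$ *has* the sign of $\Delta_X(y)$. This is its direction in the local model (3).

We repeatedly use the following step. Let $Z\subseteq E_u$ be an $(r+1)$-set whose two largest elements are helpers. Suppose that $y$ is defined on $Z_1$ but not yet at $\min Z$, and that $\Delta_{Z_1}(y)\neq0$. The sets $Z_{1,2}$, $Z_{1,r+1}$, and $Z_{2,r+1}$ contain a helper and are thus regular. As in (1), the order of their values under (3) determines the signs of $Z_1,Z_2,Z_{r+1}$. The first two values are already fixed, and the third is a nonconstant affine function of $y(\min Z)$. We can therefore give $Z_2$ and $Z_{r+1}$ any signs such that the resulting triple is neither $+,-,+$ nor $-,+,-$.

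Pick a true literal of the clause. We want its root to be the only active one, so the roots must have the signs $(-,-,+)$, $(+,+,+)$, or $(+,-,-)$. We choose $y$ on $R_1$ to give the first sign and apply the step to $Y$.

Next, for each literal, we apply the step to $Q^{i-1}\cup Q^i$ for $i=1,\dots,\ell$, always giving $P^i$ its prescribed sign. Each application defines $y$ at a new element.

- If the literal is true, we make $Q^i$ active. This is allowed because $Q^i$ and $P^i$ then have the same sign.
- If the literal is false, we make $Q^i$ inactive. This is allowed because the inactive set $Q^{i-1}$ and $P^i$ have the same sign.

In both cases, $Q^\ell=W_j+z$ has the value of $W_j$ as its sign. Since $[W_j]c=0$, this is also the sign of $[W_j]y$.

Let $B$ be the bundle of $W_j$ and let $\lambda=[W_j]y/[W_j]y_B>0$. On $W_j$, we have $y=\lambda y_B+p$ for some $p\in\mathcal P$, and we extend $y$ to $B$ by this formula. By (W1), the clauses at $u$ can be handled independently. We put $y=y_B$ on the other bundles through $u$ and choose the remaining values arbitrarily. Then $y$ fits the state. After a small perturbation, (3) is a local model with all signs prescribed by the clauses at $u$.

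Take arbitrary local models at all other sites and apply Lemma 4. By (a) and (b), the resulting schedule is a schedule of $\rho$. ∎

If all bundles have exactly $d$ elements, every assignment of values to the wires comes from a state. In this case, $\rho$ has a completion if and only if $\Phi$ is satisfiable.

## 5 Lower Bounds

Let $\varphi$ be a sparse formula with $N$ variables, and hence at most $3N$ clauses. Our goal is to encode it with as few elements as possible.

### 5.1 Arbitrary Rank

A constant number of columns with $O(m)$ elements each can carry $\Theta(m^{d-1})$ wires. We route the occurrences of $\varphi$ along these wires, changing one coordinate at a time. This resembles the grid wiring used for geometric lower bounds in [3].

Each occurrence has a position in its clause, a position among the occurrences of its variable, and a sign. Encode these data by a *color* $\gamma\in\{\pm1,\dots,\pm9\}$ whose sign is that of the literal. Two occurrences of the same color have different variables and different clauses.

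We use the knots $1,2,\dots,K$ for a sufficiently large constant $K$. Zone 0 is reserved for the variables. Each color $\gamma$ receives $d$ further consecutive zones $k_\gamma,\dots,k_\gamma+d-1$. In each of these $18d+1$ zones, fix $d$ rational abscissae. Let $W(k,f)$ be the wire formed by the points of the graph of $f\in\mathcal P$ over the abscissae of zone $k$. Two wires $W(k,f)$ and $W(k',f')$ pass through a common site of time $\tau$ exactly if $f'-f=\tau(c_{k'}-c_k)$.

For $i\in[d-1]$, let $b_{\gamma,i}=c_{k_\gamma+i}-c_{k_\gamma+i-1}$. These polynomials are $d-1$ different translates of $x^{d-2}$ and thus form a basis of $\mathcal P$.

Identify polynomials with their coefficient vectors, and let $m=\lceil N^{1/(d-1)}\rceil$ and $M=6dm$. Assign distinct polynomials $f_v\in[m]^{d-1}$ to the variables $v$, and let $V_v=W(0,f_v)$. Each clause $C$ will receive a polynomial $g_C\in[M]^{d-1}$. For an occurrence $o$ of $v$ in $C$ with color $\gamma$, define numbers $\tau_1,\dots,\tau_{d-1}$ and polynomials $p_0,\dots,p_{d-1}$ by

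$$p_0=f_v+\gamma c_{k_\gamma},\qquad p_i=p_{i-1}+\tau_i\,b_{\gamma,i},\qquad p_{d-1}=g_C.$$

Put $\tau_0=\gamma$, $\tau_d=0$, and $W_{o,i}=W(k_\gamma+i,p_i)$. Then $V_v$ meets $W_{o,0}$ at time $\tau_0$, and $W_{o,i-1}$ meets $W_{o,i}$ at time $\tau_i$. The last wire $W_{o,d-1}$ passes through the site $(0,g_C)$.

We choose the polynomials $g_C$ one after another such that

1. $\tau_i\ne\tau_{i+1}$ for every occurrence and all $0\le i<d$, and
2. all wires $W_{o,i}$ are distinct.

Note that an $i$-dimensional affine subspace contains at most $L^i$ points of any grid $[L]^{d-1}$. Each difference $\tau_i-\tau_{i+1}$ is a nonconstant affine function of $g_C$. Hence the first condition excludes at most $3dM^{d-2}$ choices.

The second condition can only fail by $W_{o,i}=W_{o',i}$ for an earlier occurrence $o'$ of the same color, say of $v'$ in $C'$. Since $f_v\neq f_{v'}$, we have $i\ge1$. Equality implies

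$$f_v-f_{v'}\in\operatorname{span}(b_{\gamma,1},\dots,b_{\gamma,i}),\qquad g_C-g_{C'}\in\operatorname{span}(b_{\gamma,i+1},\dots,b_{\gamma,d-1}).$$

For fixed $o$ and $i$, the first relation leaves at most $m^i$ candidates for $o'$. By the second, each candidate excludes at most $M^{d-1-i}$ choices. In total, at most $(3d+3(d-1)m)M^{d-2}<M^{d-1}$ choices are excluded, so $g_C$ exists.

The wired formula $\Phi$ has the following clauses, each placed at the common site just described:

$$(V_v,\operatorname{sgn}\gamma)\vee\neg W_{o,0},\qquad W_{o,i-1}\vee\neg W_{o,i}\quad(i\in[d-1]),\qquad \bigvee_{o\text{ in }C}W_{o,d-1}.$$

The first two kinds form a chain of implications from $W_{o,d-1}$ to the literal of $o$. Thus $\Phi$ is satisfiable if and only if $\varphi$ is. All wires $W_{o,i}$ are auxiliary. The occurrences of $V_v$ have distinct times whose signs are those of the literals. Hence (W2) holds, and clauses with a common wire have different sites.

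Call the set of zones of the wires of a clause its *type*. For each of the constantly many types, reserve $r+4$ further zones to the right, each with a single rational abscissa. The helpers of a clause at $(\tau,f)$ are the points $(x,\tau c(x)+f(x))$ over the abscissae of its type. Two clauses with the same type and site would share their wires, so (W1) holds.

Let $E$ consist of the elements of all these wires and all helpers. There are constantly many columns. Each height is the value of one of constantly many fixed rational affine functions at an integer vector $(f_v,g_C)$ with entries $O(m)$. The heights therefore have bounded denominators and absolute value $O(m)$, which gives $n=O(m)=O(N^{1/(r-2)})$. All bundles have exactly $d$ elements, so Lemma 6 yields the following.

**Theorem 7.** *For every fixed $r\ge3$, the problem $r$-SC is NP-complete. Unless ETH fails, it cannot be solved in time $2^{o(n^{r-2})}$.*

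### 5.2 Rank Three

For $r=3$, Theorem 7 stores only one bit per wire. To gain a logarithmic factor, we store information in the order of a large bundle. The gadgets that read this order must share their elements, and we achieve this by using whole instances as local models. We assume that $N$ is large and set

$$w=\lfloor(\log_3N)/12\rfloor,\qquad q=3^w,\qquad s=\lceil N^{1/3}\rceil .$$

Note that $q^4\le s$.

#### 5.2.1 Grouping the Variables

We begin with a grouping step in the style of Cygan et al. [6]. Split the variables of $\varphi$ into *left groups* and its clauses into *right groups*, each of size at most $w$, such that there are $\nu=O(N/\log N)$ groups. A *label* in $[q]$ encodes a truth assignment for a left group, and a choice of one literal per clause for a right group. We let every label encode some possibility and every possibility have a label.

Join a left and a right group by an edge if a variable of the former occurs in a clause of the latter. This graph has maximum degree at most $3w$. A pair of labels on an edge is *forbidden* if the assignment falsifies a chosen literal. Then $\varphi$ is satisfiable if and only if some labeling avoids all forbidden pairs.

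Let $m=\lceil\nu/s\rceil+9w^2(s+1)+1$, so that $s\le m$ and $ms=O(N/\log N)$. We distribute the left groups to $m$ left *buckets* and the right groups to $m$ right buckets. Each bucket is to hold at most $s$ groups, and any two buckets are to be joined by at most one edge. This can be done greedily. When placing a group, we avoid

- the at most $\nu/s$ full buckets,
- the at most $9w^2$ buckets that contain a group at distance two, and
- the at most $9w^2s$ buckets already joined to the bucket of one of its neighbors.

The second rule ensures that the neighbors of each group lie in distinct buckets. Together with the third, it keeps the edges between buckets unique.

Each bucket receives an ordered set of elements, its *block*. It consists of an element $e_v$ for each group $v$ of the bucket, then markers $\mu_0,\dots,\mu_q$, and then another element $e'_v$ for each $v$. We use the pairs $L_{v,j}=\{e_v,\mu_j\}$ and $G_{v,j}=\{\mu_j,e'_v\}$ as the variables of a formula $\Psi$, which is divided into *parts*.

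- The *negative part* of a group $v$ has the clauses $\neg L_{v,0}$ and $\neg G_{v,q}$, and $\neg L_{v,j}\vee\neg G_{v,j}$ for all $j\in[q]$.
- The *positive part* of an edge $vv'$ has the clause $L_{v,a-1}\vee G_{v,a}\vee L_{v',b-1}\vee G_{v',b}$ for each forbidden pair $(a,b)$.

**Lemma 8.** *If $\Psi$ is satisfiable, then so is $\varphi$. If $\varphi$ is satisfiable, then there are injective real functions $y$ on the blocks such that $\Psi$ is satisfied when a pair $\{e<e'\}$ is true exactly if $y(e)<y(e')$.*

*Proof.* Given a satisfying assignment of $\Psi$, label $v$ with the least $a\in[q]$ for which $L_{v,a}$ is true, or with $a=q$ if there is none. Then $L_{v,a-1}$ and $G_{v,a}$ are false. By the positive parts, no forbidden pair occurs.

Conversely, take a labeling without forbidden pairs. Let $y(\mu_j)=j$, and choose $y(e_v),y(e_v')\in(a-1,a)$ if $v$ has label $a$. Then $L_{v,j}$ is true exactly if $a\le j$, and $G_{v,j}$ is true exactly if $a>j$. This satisfies $\Psi$. ∎

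#### 5.2.2 Simulating a Part

Let $\Gamma$ be a part. It has $O(q^2)$ clauses and involves one or two blocks, its *input blocks*. We turn it into a wired formula $\Phi_\Gamma$ on its own *inner scaffold*. Recall that sites are now lines and times are slopes.

First replace each clause $\lambda_1\vee\dots\vee\lambda_4$ by the clauses $\lambda_1\vee\lambda_2\vee H$, $\lambda_3\vee\lambda_4\vee H'$, and $\neg H\vee\neg H'$, where $H$ and $H'$ are new blocks of two elements. Every clause now has at most three literals, all of the same sign. Let $p$ be the number of input blocks and new blocks. Place them as bundles at height 0 in the zones $0,\dots,p-1$, one per zone, preserving the order of their elements. The input blocks come first, the left one before the right one.

Suppose that the $j$-th clause has sign $\alpha$. For its $i$-th literal $\lambda$, create a two-element bundle $F$ in zone $p+i-1$ at height $\alpha(p+3)^j$. Add the clause $\lambda\vee\neg F$ on the line through the two bundles involved. Add the disjunction of the at most three bundles $F$ on their common horizontal line. Give each of these clauses seven private helpers in new zones to the right.

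For a literal whose block lies in zone $k$, the line of $\lambda\vee\neg F$ has slope

$$\frac{\alpha\,(p+3)^j}{p+i-1-k}.$$

The denominator lies in $[p+2]$. Hence these slopes are distinct for fixed $k$, and they have sign $\alpha$. The wires $F$ are auxiliary, and (W1) and (W2) follow. An assignment of the pairs in the input blocks satisfies $\Gamma$ if and only if it extends to a satisfying assignment of $\Phi_\Gamma$.

By adding unused elements in further zones, we ensure that every inner scaffold has the same number $\kappa=O(q^2)$ of elements outside its input blocks. Let $\rho_\Gamma$ be the partial sign map that Lemma 6 provides for $\Phi_\Gamma$.

#### 5.2.3 Combining the Parts

We now build the *outer scaffold* $E$. Place the left blocks as bundles in zone 0 at the heights $1,\dots,m$, and the right blocks as bundles in zone 1 at the heights $m+1,\dots,2m$. The $i$-th element of each block goes into the $i$-th column of its zone.

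Every part $\Gamma$ receives a site $u(\Gamma)$. For a positive part, this is the line through its two blocks, which has positive slope. For the negative part of the $i$-th group of a bucket, it is the line of slope $-i$ through the block of this bucket. Such a line meets no other block. All these sites are distinct, because two buckets are joined by at most one edge.

In each of the zones $2,\dots,\kappa+1$, create a single column containing the point of every line $u(\Gamma)$. Their heights are integers of absolute value $O(\kappa m)$. Therefore

$$n=O\big(m(s+q)+\kappa^2m\big)=O(ms)=O(N/\log N).$$

The set $E_{u(\Gamma)}$ consists of the input blocks of $\Gamma$, followed by $\kappa$ further elements. We identify it with the inner scaffold of $\Gamma$ by the order-preserving bijection and prescribe $\rho_\Gamma$ on it. Each prescribed triple contains an element outside the blocks. It is thus mixed in the outer scaffold and belongs to only one part.

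Finally, let $W$ be a pair in a block with a negative occurrence in some $\Phi_\Gamma$ and a positive occurrence in some $\Phi_{\Gamma'}$, and let $S$ and $S'$ be their probes. Then $\Gamma$ is negative and $\Gamma'$ is positive. In the outer scaffold, $S$ and $S'$ are regular with $\tau(S)<0<\tau(S')$. For all such occurrences, we prescribe $t(S)<t(S')$. As in Lemma 6, no triple receives two different signs. Let $\rho$ be the resulting partial sign map.

**Theorem 9.** *Unless ETH fails, 3-SC cannot be solved in time $2^{o(n\log n)}$.*

*Proof.* The construction takes polynomial time, and $n\log n=O(N)$. It suffices to show that $\rho$ has a completion if and only if $\varphi$ is satisfiable.

Let $t$ be a schedule of $\rho$. Its restriction to $E_{u(\Gamma)}$ is a schedule of $\rho_\Gamma$. By Lemma 6(ii), every clause of every $\Phi_\Gamma$ has a confirmed occurrence, and no variable has confirmed occurrences of both signs within one part. Different parts share only variables inside the blocks. For these, the inequalities prescribed last exclude confirmed occurrences of both signs. We can therefore make all confirmed literals true. This satisfies every $\Phi_\Gamma$ and hence $\Psi$, so $\varphi$ is satisfiable by Lemma 8.

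Conversely, let $\varphi$ be satisfiable. After a small perturbation, the functions from Lemma 8 form a state of the outer scaffold. For each part $\Gamma$, the inner scaffold has a state that satisfies $\Phi_\Gamma$ and gives the same values to all pairs in the input blocks. Lemma 6(i) yields a schedule $t_\Gamma$ of $\rho_\Gamma$ with property (c).

For every pair $W$ inside an input block, replace $t_\Gamma(W)$ by $+\infty$ or $-\infty$ according to the value of $W$. We claim that this gives a local model at $u(\Gamma)$ in the outer scaffold and changes the direction of no mixed triple. The only mixed triples affected are of the form $W+z$ with $z$ outside the block of $W$. This block is alone in its inner zone, so the other two entries of the packet are regular in the inner scaffold. By (c), $t_\Gamma(W)$ was already above both of them if $W$ has value $+$, and below both otherwise. This proves the claim.

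Take arbitrary local models at all other sites and apply Lemma 4 to the outer scaffold. By (a), the resulting schedule respects every $\rho_\Gamma$. By (b), it respects the remaining prescribed signs. Hence $\rho$ has a completion. ∎

### 5.3 Chirotopes

Let $\sigma$ be a sign map on the $r$-subsets of $E$, and let $\infty$ be a new element. Define an alternating map $\chi$ on $E+\infty$ by $\chi(X)=\sigma(X)$ for increasing $r$-tuples $X$ of $E$ and $\chi(S,\infty)=+$ for increasing $d$-tuples $S$ of $E$. By the description of higher Bruhat orders through single-element liftings of the alternating oriented matroid [18], $\sigma$ is a signotope if and only if $\chi$ is a uniform chirotope. Thus $r$-SC reduces to chirotope completion with one additional element. This strengthens the NP-hardness results of [1, 17] as follows.

**Corollary 10.** *Unless ETH fails, deciding whether a partial sign map on $n$ elements extends to a uniform chirotope of rank $r$ is not possible in time $2^{o(n\log n)}$ for $r=3$, nor in time $2^{o(n^{r-2})}$ for any fixed $r\ge4$.*

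## 6 Conclusion

Signotope Completion is NP-complete in every fixed rank $r\ge3$, and under ETH the sweeping algorithm has the optimal exponent up to a constant factor. In rank 3, the algorithm visits up to $n!$ permutations, while our reduction loses a large constant in the exponent. Can the problem be solved in time $(n!)^{1-\varepsilon}$ for some $\varepsilon>0$?

Our lower bounds extend to chirotopes, but the algorithm relies on the acyclicity behind Lemma 1, which is not available for general oriented matroids of rank at least 4. It would be interesting to know whether Corollary 10 is tight in these ranks.
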